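\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Self-similar solutions of arbitrary amplitude]{Self-Similar Solutions of Arbitrary Amplitude for one-dimensional Nonlinear Dispersive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

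\begin{abstract}
Correia, Pereira and Santos constructed small self-similar solutions of the quartic Korteweg-de Vries, modified Benjamin-Ono and cubic Schr\"odinger equations, and described them in frequency space. We remove the smallness assumption in all three cases and find the optimal decay of the remainder. For the modified Benjamin-Ono equation we prescribe any homogeneous initial datum. For the other two we prescribe any high-frequency amplitude, and our description covers all bounded profiles. We also obtain a nonzero self-similar solution of the quartic equation with zero initial datum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
A solution which is fixed by the scaling of a dispersive equation is determined by a function of one variable, its profile. The low frequencies of the profile encode the initial datum, and the high frequencies encode the scattering state. We study such profiles, with no restriction on their size, for three models:
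\begin{itemize}
\item the quartic Korteweg-de Vries equation,
\begin{equation}\label{kdv}\tag{4KdV}
v_t+v_{xxx}+(v^4)_x=0;
\end{equation}
\item the defocusing modified Benjamin-Ono equation, in which the Hilbert transform $H$ has symbol $-i\sgn\xi$,
\begin{equation}\label{mbo}\tag{mBO}
w_t+Hw_{xx}+(w^3)_x=0;
\end{equation}
\item the focusing cubic Schr\"odinger equation,
\begin{equation}\label{nls}\tag{NLS}
iq_t+q_{xx}+|q|^2q=0.
\end{equation}
\end{itemize}
Here $v$ and $w$ are real. The self-similar solutions are
$$v=t^{-2/9}V(t^{-1/3}x),\qquad w=t^{-1/4}W(t^{-1/2}x),\qquad q=t^{-1/2}Q(t^{-1/2}x),$$
where
\begin{align}
V'''+(V^4)'&=\tfrac13yV'+\tfrac29V,\label{pV}\\
HW''+(W^3)'&=\tfrac12yW'+\tfrac14W,\label{pW}\\
Q''+|Q|^2Q&=\tfrac i2(yQ)'.\label{pQ}
\end{align}
The Fourier transform of a profile will be written as an explicit ansatz plus a remainder $z$, measured in the norm
$$\|z\|_{Z^\kappa(I)}=\sup_{\xi\in I}\big(\jap\xi^\kappa|z(\xi)|+\jap\xi^{\kappa+1}|z'(\xi)|\big).$$

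\subsection{Previous works}
This description was introduced by Correia, C\^ote and Vega \cite{CCV} for the modified KdV equation. Our starting point is the work of Correia, Pereira and Santos \cite{CPS}, who treat the three models above by a contraction argument.
\begin{itemize}
\item For \eqref{kdv}, small profiles were first built by Molinet, Vento and Weissler \cite{MVW}. Theorem 1.2 of \cite{CPS} describes the profiles with small data, with $\frac58<\kappa<\frac23$. Higher powers had been studied by ODE methods in \cite{BW}.
\item For \eqref{mbo}, Theorem 1.3 of \cite{CPS} concerns small even data, with $0<\kappa<\frac14$. This equation is outside the range of \cite{MVW}.
\item For \eqref{nls}, Theorem 1.4 of \cite{CPS} prescribes one small amplitude, the same at $\xi=\pm\infty$, with $0<\kappa<\frac12$. Guti\'errez and Vega \cite{GV} had shown that all solutions of \eqref{pQ} are global and had found their asymptotics in physical space. Our contribution for this model is to show that all amplitudes occur, and to obtain the sharp bounds in frequency space.
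\end{itemize}
Section 1.5 of \cite{CPS} raises the problem of reaching large amplitudes, and the possibility that the high-frequency amplitude of a large profile vanishes.

\subsection{Main results}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. We call the exponent $\kappa$ \emph{exact} if $\limsup_{|\xi|\to\infty}|\xi|^{\kappa+1}|z'(\xi)|>0$. Below, $R>0$ is arbitrary.

\begin{thm}[Self-similar solutions for \eqref{kdv}]\label{T1}
For every $A\in\CC$, there is a bounded real solution $V$ of \eqref{pV} such that
$$e^{-i\xi^3}\xi^{1/3}\widehat V(\xi)=A\chi(\xi)+z(\xi),\qquad \xi>0,$$
where, for $|A|\le R$,
$$\|z\|_{Z^{3/2}(0,\infty)}\le C_R|A|,\qquad |z(0^+)-A|\le C_R|A|^4.$$
Conversely, every bounded real solution has this form. If $V\ne0$, then $A\ne0$ and the exponent $3/2$ is exact.
\end{thm}

The initial datum is given by $\widehat v(0,\xi)=c\,\xi^{-1/3}$ for $\xi>0$, with $c=z(0^+)$. The profiles of \cite[Theorem 1.2]{CPS} are bounded, by van der Corput's lemma, so Theorem \ref{T1} applies to them as well.

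\begin{thm}[Self-similar solutions for \eqref{mbo}]\label{T2}
Let $c\in\CC$ and $\omega_\pm=\pi^{-1/2}\re(ce^{\pm i\pi/4})$. There is a smooth real solution $W=O(\jap y^{-1/2})$ of \eqref{pW} whose self-similar solution has the initial datum $\omega_\pm|x|^{-1/2}$, $\pm x>0$, in $\mathcal S'$. For some $A\in\CC$ with $|A|=|c|$,
\begin{equation}\label{ansatz}
e^{i\xi^2}\xi^{1/2}\widehat W(\xi)=\Big(A\xi^{-i\gamma}+B_2\frac{e^{i\xi^2/2}}{\xi^{2+2i\gamma}}+B_3\frac{e^{2i\xi^2/3}}{\xi^{2+3i\gamma}}\Big)\chi(\xi)+z(\xi),\qquad\xi>0,
\end{equation}
where
$$\gamma=3\omega_+^2+\frac{3|c|^2}{2\pi},\qquad B_2=-\frac{6\cdot4^{i\gamma}\omega_+A^2}{\sqrt{2\pi i}},\qquad B_3=\frac{9i\cdot27^{i\gamma}A^3}{8\pi}.$$
One has $z(0^+)=c$, and $\|z\|_{Z^2(0,\infty)}\le C_R|c|$ for $|c|\le R$. If $c\neq0$, the exponent $2$ is exact.
\end{thm}

\begin{thm}[Self-similar solutions for \eqref{nls}]\label{T3}
For every $A=(A_+,A_-)\in\CC^2$, there is a bounded solution $Q$ of \eqref{pQ} such that
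$$e^{i\xi^2}\widehat Q(\xi)=\sum_\pm A_\pm|\xi|^{i|A_\pm|^2/2\pi}\chi(\pm\xi)+z(\xi),\qquad\xi\neq0,$$
where, for $|A|\le R$,
$$\sup_{0<|\xi|\le1}\Big(\frac{|z(\xi)|}{\log(2/|\xi|)}+|\xi z'(\xi)|\Big)+\|z\|_{Z^1(|\xi|>1)}\le C_R|A|.$$
Conversely, every solution has this form, and $A=0$ only if $Q=0$. The exponent $1$ is exact whenever $A_+$ and $A_-$ are nonzero and have different moduli.
\end{thm}

Theorem \ref{T1} uses $A$ as the parameter, while \cite{CPS} uses $c$. Once large profiles are allowed, $c$ no longer determines $A$, even when $c=0$.

\begin{thm}[A solution of \eqref{kdv} with zero datum]\label{T4}
There is a bounded real solution $V\ne0$ of \eqref{pV} with $c=0$. The corresponding $v$ lies in $L^4((0,1)\times\R)$ and satisfies $\|v(t)\|_{H^s}\to0$ as $t\to0$, for every $s<-\frac16$.
\end{thm}

\begin{remark}
Our formulas do not agree entirely with those of \cite{CPS}. Besides the signs of phases and the values of some constants, \eqref{ansatz} has the additional term $B_2$. It comes from two oscillating waves interacting with the tail $\omega_+y^{-1/2}$. Its derivative has size $1/\xi$, so it cannot be put in a remainder with $\kappa>0$ unless $\omega_+=0$. In Theorem \ref{T3}, the logarithmic phase has the same sign at both ends, in accordance with the symmetry $y\mapsto-y$.
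\end{remark}

\subsection{Overview of the method}
We work in physical space and take the Fourier transform only at the end. Existence follows from a priori bounds and degree theory (see \cite{D}), a strategy used for large self-similar Navier-Stokes flows by Jia and \v Sver\'ak \cite{JS}.

\subsubsection{Modulated symbols}
The profiles oscillate with the phase
$$\tau=2(|y|/3)^{3/2}\ \text{ for \eqref{kdv}},\qquad \tau=y^2/4\ \text{ for \eqref{mbo} and \eqref{nls}}.$$
Let $\rho\in\{\frac32,2\}$ be its degree. Near each end $y\to\pm\infty$, use $\tau$ as a coordinate and set $\Delta f(\tau)=f(\tau+2\pi)-f(\tau)$. For smooth $f$, write $f\in\A^m_K$ if
$$\partial_\tau^j\Delta^kf=O(|y|^m\tau^{-k})\quad\text{as }|y|\to\infty,\qquad j\ge0,\ 0\le k\le K.$$
The class $\A^m=\bigcap_K\A^m_K$ contains the symbols $S^m$, defined by $\partial_y^jf=O(|y|^{m-j})$, and is stable under multiplication by $e^{\pm i\tau}$. In this class, pointwise asymptotics pass to frequency space without loss. This replaces the multilinear estimates of \cite{CPS}.

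\subsubsection{The \eqref{kdv} and \eqref{nls} cases}
Both equations are mass-subcritical, and the flux of mass across the curve $y=\text{const}$ is monotone in $y$. Its sign forces the mode that carries $A$ to dominate the other modes, so $A$ controls the whole profile. Theorem \ref{T4} is proved by shooting, as in \cite{HM} for Painlev\'e II. The idea of obtaining non-uniqueness from a self-similar solution goes back to Haraux and Weissler \cite{HW}.

\subsubsection{The \eqref{mbo} case}
This equation is nonlocal and mass-critical, and the flux is constant. We localize the flux at unit scale, in the spirit of Kato's smoothing identity \cite{K} and of its use for the Benjamin-Ono equation in \cite{KM}. Together with a second identity, this bounds the oscillating part of $W$ by its local mean. The local mean obeys a Riccati inequality that can be integrated from $+\infty$.

\subsection{Future perspectives}
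We do not know whether the profile is unique for a given $A$ in Theorems \ref{T1} and \ref{T3}, or for a given $c$ in Theorem \ref{T2}. We do not determine which large values of $c$ occur for \eqref{kdv}. The proof of Theorem \ref{T2} uses the defocusing sign.

\medskip\noindent\textbf{Organization of the paper.} Sections \ref{s2}, \ref{s3} and \ref{s4} treat \eqref{kdv}, \eqref{mbo} and \eqref{nls}. They rely on three lemmas about the classes $\A^m$, which are proved in Section \ref{s5}.

\medskip\noindent\textbf{Notation.} We set $\widehat f(\xi)=\int e^{-iy\xi}f\,dy$, and square roots are principal. An order $m+$ means order $m+\eps$ for every $\eps>0$. Functions defined only for large $|y|$ are tacitly cut off near the origin.

\section{Self-similar solutions for 4KdV}\label{s2}

The next two lemmas serve for all three models. The constants in their conclusions depend only on those in their hypotheses.

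\begin{lemma}[Calculus]\label{calc}
\begin{enumerate}
\item $\A_K^m\A_K^{m'}\subset\A_K^{m+m'}$. If $f=O(|y|^m)$ and $yf'\in\A^m_K$, then $f\in\A^m_{K+1}$. A bounded solution of a system $yX'=P(X,\bar X)$, with $P$ a polynomial with coefficients in $\A^0$, lies in $\A^0$.
\item $f\in\A^m$ if and only if, for large $|y|$,
$$f=\sum_{n\in\mathbb Z}f_ne^{in\tau},\qquad |\partial_y^jf_n|\le C_{j,J}\jap n^{-J}|y|^{m-j}\quad\text{for all }j,J.$$
The \emph{harmonics} $f_n$ are unique up to negligible sequences, that is, sequences satisfying these bounds for every $m$. If $f=o(|y|^m)$, then each $f_n=o(|y|^m)$.
\end{enumerate}
\end{lemma}

Identities between harmonics are always understood modulo negligible sequences.

\begin{lemma}[Fourier transform]\label{four}
Let $m\le0$, $f\in C^\infty(\R)\cap\A^m$ and $\mu=m+1-\rho/2$. Then $\widehat f$ is continuous for $\xi\ne0$, and $\widehat f=O(1/|\xi|)$ for $0<|\xi|\le1$. For $\xi>0$ and $n\neq0$, define $y_n$ by $n\tau'(y_n)=\xi$, and let $\theta_n=n\tau(y_n)-\xi y_n$. As $\xi\to+\infty$,
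$$\widehat f(\xi)=\sum_{n\ne0}\Big(\frac{2\pi i}{n\tau''(y_n)}\Big)^{1/2}e^{i\theta_n}f_n(y_n)+O(y_1^{\mu-\rho})=O(y_1^\mu).$$
If $f_n(y_n)$ is not $o(y_1^m)$ for some $n\ne0$, then $\widehat f$ is not $o(y_1^\mu)$. This remains true after adding to $\widehat f$ finitely many terms $e^{i\theta_l}\sigma_l(\xi)$ with $l\neq n$ and $|\sigma_l|+\xi|\sigma_l'|\lesssim y_1^\mu$.
\end{lemma}

In this section we regard $V$ as a function of $x=3^{-1/3}y$, so that $\tau=\frac23|x|^{3/2}$. Equation \eqref{pV} becomes
\begin{equation}\label{Vl}
V'''+\lambda(V^4)'=xV'+\tfrac23V
\end{equation}
with $\lambda=\lambda_0:=3^{2/3}$. We allow any $\lambda\in[0,\lambda_0]$, and the estimates of the next two lemmas are uniform in $\lambda$. Define $F$ and $E$ by
\begin{equation}\label{FE}
V''=xV-\lambda V^4+F,\qquad V'^2=2E+xV^2-\tfrac25\lambda V^5+2FV.
\end{equation}
Differentiation gives
\begin{equation}\label{FE'}
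F'=-\tfrac13V,\qquad E'=-\tfrac16V^2.
\end{equation}

\begin{lemma}\label{right}
Let $V$ solve \eqref{Vl}.
\begin{enumerate}
\item On a bounded interval $I$, $(V,V',F)$ is bounded in terms of $I$, $\|V\|_{L^2(I)}$ and its value at one point.
\item If $V$ is in $L^2(0,\infty)$ or $L^\infty(0,\infty)$, then $V\in S^{-2/3}$ at $+\infty$ and $E(x)=\frac16\int_x^\infty V^2$. The bounds depend only on that norm and on the data at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{FE'}, $E$ and $F$ are bounded, so $|V'|\lesssim(1+|V|)^{5/2}$. Hence the derivative of $(1+|V|)^{1/2}$ is $O(1+V^2)$.

(2) Comparison with $Cx^{\nu-1}+\eps e^x$ shows that, for $u$ of polynomial growth,
\begin{equation}\label{MP}
u''=pu+O(x^\nu),\quad p\ge x/2\qquad\Longrightarrow\qquad u=O(x^{\nu-1}).
\end{equation}
Let $V\in L^2$. Then $E=O(1)$ and $F=O(x^{1/2})$, so $|V'|\lesssim x^{5/6}$ wherever $|V|\le x^{1/3}$, $x\geq1$. If $|V(x)|=\frac12x^{1/3}$, then $|V|\gtrsim x^{1/3}$ on an interval of length $\gtrsim x^{-1/2}$, whence $x^{1/6}\lesssim\int V^2$. Thus $|V|<\frac12x^{1/3}$ for large $x$. Now \eqref{MP}, with $p=x-\lambda V^3$, shows that $V$ is bounded.

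Let $V$ be bounded. Its derivatives grow polynomially, by \eqref{FE} and \eqref{FE'}. For $k\ge1$, the function $u=V^{(k)}$ solves
$$u''=(x-4\lambda V^3)u+(k-\tfrac13)V^{(k-1)}-\lambda\big((V^4)^{(k)}-4V^3V^{(k)}\big).$$
By \eqref{MP} and induction, $V=O(x^m)$ with $m\le0$ implies $V\in S^m$. Taking $m=0$ in \eqref{Vl} gives $(x^{2/3}V)'=O(x^{-4/3})$, so we may take $m=-\frac23$. Then $E\to0$ at $+\infty$.
\end{proof}

On the left, let $s=-x$, denote $d/ds$ by a dot, and set
$$\ell=F/s,\qquad Z=V-\ell+is^{-1/2}\dot V,\qquad r=|Z|+|\ell|.$$
Then $V=\ell+\re Z$, $E=\frac s2(|Z|^2-\ell^2)+\frac\lambda5V^5$, and
\begin{equation}\label{sys}
\dot Z=-\Big(i\sqrt s+\frac5{12s}\Big)Z+\frac{\bar Z}{12s}+\frac{2\ell}{3s}-\frac{i\lambda V^4}{\sqrt s},\qquad\dot\ell=\frac{\re Z-2\ell}{3s}.
\end{equation}

\begin{lemma}\label{left}
There are absolute constants $s_*,\delta>0$ with the following properties.
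\begin{enumerate}
\item If $r(s_0)<\delta$ for some $s_0\ge s_*$, the solution extends to $[s_0,\infty)$, with $r\lesssim r(s_0)(s/s_0)^{-5/12}$. Every solution with $V=o(s^{1/3})$ is of this kind. For these solutions, $V\in\A^{-5/12}$ at $-\infty$, and the limits
$$a=\lim_{s\to\infty}s^{5/12}e^{i\tau}Z,\qquad\omega=\lim_{s\to\infty}s^{2/3}\ell$$
exist and depend continuously on $\lambda$ and on the Cauchy data.
\item If such a solution has $E\ge0$ on $[s_*,\infty)$ and $|a|\le R$, then $r\lesssim|a|s^{-5/12}$ for $s\ge s_R$, where $s_R$ depends only on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\tilde Z=Z+is^{-3/2}(\frac1{24}\bar Z+\frac23\ell)$ and $\tilde\ell=\ell+\frac13s^{-3/2}\im Z$. By \eqref{sys},
\begin{equation}\label{nf}
\dot{\tilde Z}=-\Big(i\sqrt s+\frac5{12s}\Big)\tilde Z-\frac{i\lambda V^4}{\sqrt s}+O(h),\qquad\dot{\tilde\ell}=-\frac{2\tilde\ell}{3s}+O(h),\qquad h=\frac r{s^{5/2}}+\frac{V^4}{s^2}.
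\end{equation}

(1) Let $\Lambda=|\tilde Z|^2+\tilde\ell^2+\frac{2\lambda}{5s}V^5$. The two terms $\pm2\lambda V^4\dot V/s$ in $\dot\Lambda$ cancel. Thus, when $s$ is large and $|V|^3/s$ is small,
$$\Lambda\sim r^2,\qquad\dot\Lambda\le\Big(-\frac5{6s}+\frac{C(1+|V|^3)}{s^2}\Big)\Lambda.$$
A bootstrap on $|V|\le1$ gives the first claim. If $V=o(s^{1/3})$, the same inequality gives $r\to0$.

By \eqref{nf}, the derivatives of $s^{5/12}e^{i\tau}\tilde Z$ and $s^{2/3}\tilde\ell$ are $O(s^{-7/4})$, locally uniformly in the data. This gives the limits and their continuity. By \eqref{sys}, Lemma \ref{calc}(1) applies to $X=s^{5/12}(e^{i\tau}Z,\ell)$, so $V\in\A^{-5/12}$.

(2) Let $[s_1,\infty)$ be the largest half-line in $[s_R,\infty)$ on which $r\le s^{-1/4}$. There, $E\ge0$ gives $\ell^2\le|Z|^2+Cs^{-7/4}r^2$, so $r\lesssim|\tilde Z|$. Hence
$$\Big|\frac d{ds}\big(s^{5/12}e^{i\tau}\tilde Z\big)\Big|\lesssim s^{-5/4}\,s^{5/12}|\tilde Z|.$$
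Gronwall's lemma, applied from infinity, yields $r\le C|a|s^{-5/12}$ on $[s_1,\infty)$. If $s_R^{1/6}>CR$, this forces $s_1=s_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Every $a\in\CC$ is attained.} Fix $L\ge1$. For $p\in\R^2$, solve \eqref{Vl} with $V(L)=0$ and $(V'(L),F(L))=p$. Let $\Omega$ be the set of $(\lambda,p)\in[0,\lambda_0]\times\R^2$ for which $V$ exists and is bounded on $(-\infty,L]$. By Lemma \ref{left}(1), $\Omega$ is relatively open and $a:\Omega\to\CC$ is continuous.

Since $E(L)=\frac12V'(L)^2\geq0$, we have $E(x)\ge\frac16\int_x^LV^2$. If $|a|\le R$, Lemma \ref{left}(2) bounds the data at $x=-s_R$, and therefore
\begin{equation}\label{mass}
\int_{-s_R}^LV^2\le C_R.
\end{equation}
By Lemmas \ref{right}(1) and \ref{left}(2), the set $\{|a|\le R\}$ is a compact subset of $\Omega$. So the Brouwer degree of $a(\lambda,\cdot)$ at a given point does not depend on $\lambda$. The map $a(0,\cdot)$ is linear on $\R^2$, and injective by Lemma \ref{left}(2). Its degree is $\pm1$, and hence $a(\lambda_0,\cdot)$ is onto.

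Now fix $a$ and let $L\to\infty$. A subsequence of the data at $-s_R$ converges. By \eqref{mass} and Lemma \ref{right}, the limit solution is global and bounded. It has the same $a$, by continuity.

\emph{Step 2. Uniform bounds.} Let $V$ be any bounded solution with $|a|\le R$. Lemma \ref{right}(2) gives $E\ge0$, so Lemma \ref{left}(2) applies and \eqref{mass} holds with $L=\infty$. In particular, $a=0$ implies $V=0$. Moreover, each seminorm of $V$ in $C^\infty\cap\A^{-5/12}$ is bounded in terms of $R$. If $0<|a|<1$, then $V/|a|$ solves \eqref{Vl} with coupling $\lambda|a|^3$. Thus these seminorms are at most $C_R|a|$.

\emph{Step 3. Frequency space.} Return to the variable $y$ and let $g=e^{-i\xi^3}\xi^{1/3}\widehat V$ for $\xi>0$. In Lemma \ref{four}, $y_{\pm1}=\pm3\xi^2$ and $\theta_{-1}=\xi^3$. Since
$$V=s^{-5/12}\big(\re(ae^{-i\tau})+o(1)\big)\ \text{ at }-\infty,\qquad V\in S^{-2/3}\ \text{ at }+\infty,$$
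$g$ tends to a limit $A$, which is a fixed nonzero multiple of $a$. The Fourier transform of \eqref{pV} reads
$$g'=-3i\xi^{1/3}e^{-i\xi^3}\widehat{V^4}.$$
The function $V^4$ is integrable and lies in $\A^{-5/3}$, so $|g'|\le C_R|A|^4\jap\xi^{-5/2}$. This gives the bounds on $z=g-A\chi$. The harmonic $n=-4$ of $V^4$ at $-\infty$ is $((a/2)^4+o(1))s^{-5/3}$, which gives exactness. Finally, since $V$ vanishes at infinity, $\widehat V$ has no component supported at the origin. Thus $\widehat v(t,\xi)=\xi^{-1/3}e^{it\xi^3}g(t^{1/3}\xi)$, $\xi>0$, determines $v$ and its initial datum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\lambda=\lambda_0$.

\emph{Step 1. Rapidly decaying solutions.} The function $V_{\rm lin}=\int_0^\infty t^{-2/3}\Ai(x+t)\,dt$ solves the linear equation. Its $F$ is $\int_0^\infty t^{1/3}\Ai(x+t)\,dt$, so its $\omega$ is $\int_\R\Ai=1$. In the unknown $Y=(V,V'/\sqrt x,F/x)$, the linear propagator satisfies $|\mathcal R(x,x')|\lesssim e^{2(\tau(x')-\tau(x))}$ for $1\le x\le x'$. For $k>0$, the equation
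\begin{equation}\label{volt}
Y(x)=kY_{\rm lin}(x)+\lambda\int_x^\infty\mathcal R(x,x')\big(0,x'^{-1/2}V(x')^4,0\big)\,dx'
\end{equation}
is therefore solved by contraction in the norm $\sup_{x\ge x_0}e^\tau|Y|$, with $x_0$ large, uniformly for bounded $k$. The solution $V(\cdot\,;k)$ is continuous in $k$. It is positive and decreasing near $+\infty$, with $F=\frac13\int_x^\infty V$ and $E=\frac16\int_x^\infty V^2$.

As $k\to0$, $V/k$ has coupling $\lambda k^3$ and tends to $V_{\rm lin}$. By Lemma \ref{left}(1), there is a maximal nonempty interval $(0,k^*)$ on which $V$ is global and bounded and $\omega>0$.

\emph{Step 2. $k^*<\infty$.} Suppose otherwise. Moving left from $+\infty$, as long as $V$ stays positive we have $F>0$, and \eqref{FE} gives
\begin{equation}\label{slope}
V'^2\ge2E+\tfrac35xV^2\qquad\text{wherever }\lambda V^3\le x.
\end{equation}
So $V$ grows until a point $X>0$ where $\lambda V^3=X$, and $V\le V(X)e^{-\sqrt{3/5}(\tau-\tau(X))}$ for $x\ge X$. Since $4\sqrt{3/5}>2$, equation \eqref{volt} shows that $k$ is bounded if $X$ is. Hence $X\to\infty$ as $k\to\infty$. Also, $F(X)\lesssim X^{-1/6}$ and $E(X)\lesssim X^{1/6}$.

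It follows that $\sigma\mapsto X^{-1/3}V(X+X^{-1/2}\sigma)$ converges in $C^1_{\rm loc}$ to a translate of the soliton of $u''=u-\lambda u^4$. So there is a point $X_1=X-O(X^{-1/2})$, to the left of the peak, where
$$V'>0,\qquad0<\lambda V^3\le X/2,\qquad E\gtrsim X^{1/6},\qquad F\lesssim X^{-1/6}.$$
Continue leftwards on $[X-1,X_1]$. While $V>0$, \eqref{slope} shows that $V$ decreases and that $F$ remains $O(X^{-1/6})$. Once $V<0$, $F$ decreases, so $F\le1$ and $xV^2+2FV\ge-1$. In both cases $V'^2\gtrsim X^{1/6}+|V|^5$. Since $\int_\R(X^{1/6}+|u|^5)^{-1/2}du\to0$, $V$ reaches $-\infty$ within this interval when $k$ is large. This is a contradiction.

\emph{Step 3. The solution with $k=k^*$.} Let $\psi$ be smooth, with $\psi'>0$ and $\psi=|x|^{-1/3}$ for $x\le-1$. For $k<k^*$, integrate $(\psi F)'=\psi'(V''+\lambda V^4-xV)-\frac13\psi V$ over $(-\infty,x_0]$. This gives
$$\omega+\lambda\int_{-\infty}^{x_0}\psi'V^4=\int_{-\infty}^{x_0}\big(x\psi'+\tfrac13\psi-\psi'''\big)V+O(1).$$
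The factor in parentheses is $O(\jap x^{-10/3})$, and $\omega>0$. By Young's inequality, $\int_{-\infty}^{x_0}\jap x^{-4/3}V^4\le C$ uniformly in $k$. By Lemma \ref{right}(1), $V=V(\cdot\,;k^*)$ is global and obeys the same bound. H\"older's inequality gives $E=O(s^{7/6})$ and $F=O(s^{13/12})$.

By \eqref{FE}, $sV^2\le2E+\frac25\lambda|V|^5+2|FV|$. For each small $\eps>0$, this excludes $|V|=\eps s^{1/3}$ at large $s$. The integral bound prevents $|V|$ from staying above this level. So $V=o(s^{1/3})$, and Lemma \ref{left}(1) applies. By the maximality of $k^*$, $\omega=0$.

Thus $F=o(|x|^{1/3})$ at both ends. Now $v(t)$ is a constant multiple of the derivative of $t^{1/9}F((3t)^{-1/3}\,\cdot)$, so $v(t)\to0$ in $\mathcal S'$, and $c=0$. Convergence in $H^s$ follows from the formula for $\widehat v$ by dominated convergence. Lastly, $\int v^4dx=Ct^{-5/9}$.
\end{proof}

\section{Self-similar solutions for mBO}\label{s3}

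Here we need one more lemma from Section \ref{s5}. Let $\cH u(\tau)=\frac1\pi\,\mathrm{p.v.}\int_0^\infty\frac{u(\sigma)}{\tau-\sigma}\,d\sigma$.

\begin{lemma}[Hilbert transform]\label{hilb}
Let $-1<\nu<0$ and $u\in L^1_{\rm loc}[0,\infty)$. If $\|\Delta^ku\|_{H^j(\tau,\tau+1)}\lesssim\tau^{\nu-k}$ for $k\le K$ and large $\tau$, then $\cH u$ obeys the same bounds with an extra factor $\log\tau$. If this holds for all $j$ and $K$, then $(\cH u)_n=-i\sgn(n)u_n$ for $n\ne0$.
\end{lemma}

For $c\in\CC$ and real $N\in H^{-1}$, let $W[c,N]$ be the real distribution whose Fourier transform is the locally integrable function given by
\begin{equation}\label{duh}
\widehat W=\xi^{-1/2}e^{-i\xi^2}g,\qquad g(\xi)=c-2i\int_0^\xi\eta^{1/2}e^{i\eta^2}\widehat N(\eta)\,d\eta,\qquad\xi>0.
\end{equation}
On the Fourier side, one checks that $U=W+iHW$ and $\cN=N+iHN$ satisfy
\begin{equation}\label{eqU}
-iU''+\cN'=\tfrac12yU'+\tfrac14U.
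\end{equation}
The real part of this equation is
\begin{equation}\label{eqW}
HW''+N'=\tfrac12yW'+\tfrac14W.
\end{equation}
Since $g$ is continuous at $0$ and grows polynomially, $w(t)$ tends in $\mathcal S'$ to $\omega_\pm|x|^{-1/2}$ as $t\to0$. We must therefore solve $W=W[c,W^3]$. Note that $\omega_+^2+\omega_-^2=|c|^2/\pi$.

\subsection{Existence}

\begin{lemma}\label{lin}
Let $N\in L^2$ be supported in $[-2L,2L]$, and let $W=W[c,N]$. Then
$$\sup_y\jap y^{1/2}|W|+\|W\|_{H^1(-2L,2L)}\le C_L(|c|+\|N\|_2),$$
and $N\in H^k$ implies $W\in H^{k+1}_{\rm loc}$. If $N$ is smooth, then $\int_0^yW=2\omega_+y^{1/2}+O(1)$ at $+\infty$, and
\begin{equation}\label{lc}
|y|^{1/2}W\to\omega_-,\qquad W'=O(|y|^{-3/2}),\qquad W''=O(1)\qquad\text{as }y\to-\infty.
\end{equation}
\end{lemma}

\begin{proof}
Split $\widehat W$ using $\chi$. On $[0,1]$, $\widehat W-c\xi^{-1/2}e^{-i\xi^2}$ is $\xi$ times a smooth function. So the low frequencies contribute a smooth function equal to $\omega_\pm|y|^{-1/2}$ modulo $S^{-2}$. For $\xi\ge\frac12$, integrating by parts $J$ times in \eqref{duh} gives
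$$\widehat W=A_N\xi^{-1/2}e^{-i\xi^2}+\sum_{j<J}\sigma_j\widehat N^{(j)}+r_J,\qquad\sigma_j\in S^{-1},\quad|r_J|+|r_J'|+|r_J''|\lesssim\xi^{3-J},$$
with a constant $A_N$. By stationary phase, the first term contributes a smooth function which is rapidly decreasing at $-\infty$ and lies in $\re(e^{i\tau}S^{-1/2})$ at $+\infty$. If $N\in H^k$ and $J$ is large, the other terms contribute a function $u$ with $\jap y^2u\in H^{k+1}$.
\end{proof}

Fix a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$, and let $\psi_x=\psi(\cdot-x)$. Given $W$ and a weight $\theta\geq0$, set
\begin{gather*}
m(x)=\int\psi_x^2W^2,\qquad p(x)=\int\psi_x^2\theta W^4,\qquad D(x)=\big\||\partial_y|^{1/2}(\psi_xW)\big\|_2^2,\\
M=\sup_x\jap xm(x),\qquad e=\int|\theta'|W^4.
\end{gather*}
Summing over unit intervals, and using the Gagliardo-Nirenberg inequality, we have
\begin{equation}\label{loc}
\int\frac{|W(y)|\,dy}{\jap{y-x}^{3/2}}\lesssim\Big(\frac M{\jap x}\Big)^{1/2},\qquad\int_x^{x+1}|W|^j\lesssim\frac M{\jap x}(\sup D)^{j/2-1}\quad(2\le j\le6).
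\end{equation}

\begin{lemma}[Mass flux]\label{flux}
Let $\theta\geq0$ be smooth, with $\theta'$ compactly supported. Let $W=O(\jap y^{-1/2})$ be a smooth solution of \eqref{eqW} with $N=\theta W^3$, satisfying \eqref{lc}. Then, with absolute constants,
\begin{align}
\int\psi_x^2\Big(WHW'+\frac34\theta W^4-\frac y4W^2\Big)&=\frac{\omega_-^2}4+O\Big(e+\frac M{\jap x}\Big),\label{f1}\\
\int\psi_x^2\,WHW'&=D(x)+O\Big(\frac M{\jap x}\Big).\label{f2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{lc}, $HW'$ is bounded near $-\infty$. Multiply \eqref{eqW} by $W$ and integrate from $-\infty$:
$$WHW'+\frac34\theta W^4-\frac y4W^2=\frac{\omega_-^2}4+\int_{-\infty}^y\Big(W'HW'-\frac14\theta'W^4\Big).$$
Integrate this against $\psi_x^2$, and let $\varphi(y)=\int_y^\infty\psi_x^2$. The terms to be estimated are
\begin{align*}
\int\varphi W'HW'&=\frac1{2\pi}\iint\partial_y\partial_{y'}\Big(\frac{\varphi(y)-\varphi(y')}{y-y'}\Big)W(y)W(y')\,dy\,dy',\\
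D(x)-\int\psi_x^2WHW'&=\frac1{2\pi}\iint\Big(\frac{\psi_x(y)-\psi_x(y')}{y-y'}\Big)^2W(y)W(y')\,dy\,dy'.
\end{align*}
For $W\in C_c^\infty$, these identities follow by symmetrization. In general, cut $W$ off smoothly at a scale tending to infinity. On $(-\infty,x+1]$ the bounds $W'=O(\jap y^{-3/2})$ and $HW'=O(1)$ are uniform in the cutoff, so dominated convergence applies.

Both kernels are bounded, and vanish when $y,y'$ lie on the same side of $[x-1,x+1]$. They are $O(|y-y'|^{-2})$ when one variable lies in this interval, and $O(|y-y'|^{-3})$ when the variables lie on opposite sides. Hence they are $O(\jap{y-x}^{-3/2}\jap{y'-x}^{-3/2})$, and \eqref{loc} concludes the proof.
\end{proof}

From now on, $\theta=\theta_*(\cdot/L)$, where $\theta_*\in C_c^\infty(-2,2)$, $0\le\theta_*\le1$ and $\theta_*=1$ on $[-1,1]$.

\begin{prop}[A priori bound]\label{apr}
Given $R$, there are $M_1$ and $L_1$ with the following property. If $|c|\le R$, $L\ge L_1$, and $W=W[c,\theta W^3]$ is smooth with $M\le M_1$, then $M<M_1$ and $\sup D\le C_R$.
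\end{prop}

\begin{proof}
Take $M_1\ge(1+R)^4$. By Lemma \ref{flux},
\begin{equation}\label{I1}
D+\frac34p-\frac x4m=O\Big(R^2+e+\frac M{\jap x}\Big).
\end{equation}
So $\sup D\lesssim M_1+e$, while \eqref{loc} gives $e\lesssim L^{-1}M_1\sup D$. For $L$ large in terms of $M_1$, we get $e\le1$ and $\sup D\lesssim M_1$. It remains to exclude $M=M_1$ when $M_1$ is large. Suppose that $M=M_1$, and let $X=M^{2/5}$, with $X\le L-1$. The constants below are absolute.

\noindent\textbf{Case 1: $x\le-X$.} All terms on the left of \eqref{I1} are nonnegative, so $|x|m\lesssim M^{3/5}$.

\noindent\textbf{Case 2: $|x|\le X$.} Here $m^2\le p\lesssim\jap xm+M^{1/2}+M/\jap x$, so $\jap xm\lesssim M^{4/5}$.

\noindent\textbf{Case 3: $x\ge X$.} Set
$$F=HW'+\theta W^3-\frac y2W,\qquad G(x)=x^{-1/2}\int\psi_x^2F.$$
By \eqref{eqW}, $F'=-W/4$. Thus $G\to-\omega_+/2$ at $+\infty$, and $F=x^{1/2}G(x)+O((M/x)^{1/2})$ on the support of $\psi_x$. Multiplying the definition of $F$ by $\psi_x^2W$ and using \eqref{f2}, we get
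\begin{equation}\label{I2}
D+p-\frac x2m=O\Big(|G|(xm)^{1/2}+\frac Mx\Big).
\end{equation}
The left side of $\frac32\eqref{I1}-\eqref{I2}$ is $\frac12D+\frac18p+\frac18xm$. Therefore
\begin{equation}\label{I3}
p+xm\lesssim G^2+M^{3/5}.
\end{equation}
On the other hand,
$$G'=-\frac1{2x^{3/2}}\int\psi_x^2\Big(HW'+\theta W^3+\frac{x-y}2W\Big)dy.$$
Since $H(\psi_x^2)'=O(\jap{y-x}^{-2})$, the linear terms in the integral are $O((M/x)^{1/2})$. The cubic term is at most $(pm)^{1/2}$. By \eqref{I3},
$$|G'|\lesssim x^{-2}(G^2+M^{3/5}).$$
Integrate from $+\infty$. As long as $|G|\le M^{3/10}$, we obtain the better bound $|G|\le M^{1/4}+CM^{1/5}$. So $|G|\le M^{3/10}$ on $[X,\infty)$, and $xm\lesssim M^{3/5}$.

The three cases give $M\lesssim M^{4/5}$, which is false for large $M_1$.
\end{proof}

\begin{prop}\label{ex}
For $|c|\le R$, there is a solution of $W=W[c,W^3]$ with $\int_x^{x+1}(W^2+W^6)\le C_R\jap x^{-1}$.
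\end{prop}

\begin{proof}
Let $L\ge L_1$. By Lemma \ref{lin}, the map $T(t,N)=\theta W[tc,N]^3$ is continuous and compact from $[0,1]\times L^2((-2L,2L);\R)$ to $L^2$, and its fixed points are smooth. The set
$$\Omega=\{(t,N):M(W[tc,N])<M_1,\ \|N\|_2<K\}$$
is bounded and relatively open. For large $K$, Proposition \ref{apr} and \eqref{loc} exclude fixed points on its boundary. At $t=0$ the map is odd, and the section of $\Omega$ is symmetric and contains $0$. By Borsuk's theorem, the Leray-Schauder degree is odd. Hence there is a fixed point at $t=1$, with profile $W_L$.

Let $L\to\infty$. The functions $W_L$ are bounded in $H^{1/2}_{\rm loc}$, so a subsequence converges in $L^3_{\rm loc}$ to some $W$ with the stated bound. By \eqref{loc}, $\|\theta W_L^3\|_{L^1(x,x+1)}\le C_R\jap x^{-1}$. So $\theta W_L^3$ is bounded in $H^{-1}$, and converges weakly to $W^3$. We may now pass to the limit in \eqref{duh}.
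\end{proof}

\subsection{Asymptotics}

\begin{prop}\label{as}
Let $0\le\lambda\le B$, and let $W=W[c,N]$ with $N=\lambda W^3$ and $\int_x^{x+1}(W^2+W^6)\le B\jap x^{-1}$. Then $W$ is smooth and $W-W^\sharp\in\A^{-5/2}$, where
$$W^\sharp=\omega_-|y|^{-1/2}\quad(y<0),\qquad W^\sharp=y^{-1/2}\big(\omega_++2\re(\beta y^{-i\gamma}e^{i\tau})\big)\quad(y>0),$$
with $2\pi|\beta|^2=|c|^2$ and $\gamma=3\lambda(\omega_+^2+|\beta|^2)$. All bounds depend only on $B$.
\end{prop}

\begin{proof}
\emph{Step 1. Pointwise decay.} On unit intervals, the $L^2$ norms of $U$ and $\cN$ are $O(|y|^{-1/2+})$. Since $H$ is pseudolocal, \eqref{eqU} shows that $N\in H^j_{\rm loc}$ implies $U\in H^{j+1}_{\rm loc}$. So $W$ is smooth.

The function $\mathcal F=-iU'+\cN-\frac y2U$ satisfies $\mathcal F'=-U/4$, whence $\mathcal F=O(|y|^{1/2+})$. Define $X=(X_0,X_1)$ by
$$X_0=-2|y|^{1/2}\mathcal F/y,\qquad U=|y|^{-1/2}(X_0+e^{i\tau}X_1).$$
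Then \eqref{eqU} becomes
\begin{equation}\label{sysX}
yX_0'=\tfrac12e^{i\tau}X_1,\qquad yX_1'=\tfrac12e^{-i\tau}X_0-iy|y|^{1/2}e^{-i\tau}\cN.
\end{equation}
Both $X$ and $X'$ have $L^2$ norms $O(|y|^{0+})$ on unit intervals. Hence $X=O(|y|^{0+})$ and $N=O(|y|^{-3/2+})$.

\emph{Step 2. $U\in\A^{-1/2+}$.} Let $u_o,u_e$ be the odd and even parts of a function $u$, restricted to $y>0$ and regarded as functions of $\tau$. A change of variables gives
\begin{equation}\label{HH}
HW=\cH(W_o)+y\cH(W_e/y),\qquad HN=\cH(N_o)+\frac1y\cH(yN_e)+\frac\mu y,\qquad\mu=\frac1\pi\int N.
\end{equation}
To remove the last term, replace $U$ by $U-\frac43i\mu y^{-2}$ and $\cN$ by $\cN-i\mu y^{-1}-\frac83\mu y^{-3}$, and redefine $X$ accordingly. For large $|y|$, this preserves \eqref{eqU}, \eqref{sysX}, $W=\re U$ and the bound on $X$.

The functions $N_o$ and $yN_e$ have orders $-\frac34+$ and $-\frac14+$ in $\tau$. By Lemma \ref{hilb}, bounds of order $|y|^{-3/2+}$ therefore pass from $N$ to the new $\cN$. If the $H^j(\tau,\tau+1)$ norms of $X$ are $O(|y|^{0+})$, then \eqref{sysX} gives the same for $H^{j+1}$. Thus $X\in\A_0^{0+}$. By Lemma \ref{calc}(1),
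$$X\in\A_K^{0+}\ \Longrightarrow\ N,\cN\in\A_K^{-3/2+}\ \Longrightarrow\ yX'\in\A_K^{0+}\ \Longrightarrow\ X\in\A_{K+1}^{0+}.$$
So $U\in\A^{-1/2+}$ and $\cN\in\A^{-3/2+}$.

\emph{Step 3. The harmonics.} By \eqref{HH} and Lemma \ref{hilb},
\begin{equation}\label{proj}
U_n=(1+\sgn(ny))W_n,\qquad\cN_n=(1+\sgn(ny))N_n,\qquad n\ne0.
\end{equation}
The $n$-th harmonic of \eqref{eqU} is
\begin{equation}\label{harm}
\tfrac i4n(n-1)y^2U_n+(n-\tfrac12)(yU_n'+\tfrac12U_n)-iU_n''+\tfrac i2ny\cN_n+\cN_n'=0.
\end{equation}
Hence the sequence $(U_n)_{n\ne0,1}$ has order $-\frac52+$. For $n=0$, we get $yU_0'+\frac12U_0\in S^{-5/2+}$. So at each end $U_0$ is a multiple of $|y|^{-1/2}$ modulo $S^{-5/2+}$. Call the real parts of the two coefficients $\tilde\omega_\pm$.

For $y<0$, $U_1$ is negligible by \eqref{proj}. For $y>0$, let $b=y^{1/2}W_1$. Modulo $S^{-2+}$, \eqref{harm} gives
$$yb'=-iy^{3/2}N_1=-3i\lambda(\tilde\omega_+^2+|b|^2)b.$$
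Thus $y(|b|^2)'\in S^{-2+}$, and $|b|^2$ is constant modulo $S^{-2+}$. A second integration gives $b=\beta y^{-i\gamma}$ modulo $S^{-2+}$, with $\gamma=3\lambda(\tilde\omega_+^2+|\beta|^2)$. The oscillating part of $w(t)$ tends weakly to $0$ as $t\to0$, so $\tilde\omega_\pm=\omega_\pm$.

We now know that $U\in\A^{-1/2}$ and $N\in\A^{-3/2}$. Consequently $\re\cN_0$ and, by \eqref{proj}, $(\cN_n)_{n\ne0}$ have order $-\frac32$. Repeat the argument, using the real part of \eqref{harm} for $n=0$. This removes the loss and gives $W-W^\sharp\in\A^{-5/2}$.

\emph{Step 4. The modulus of $\beta$.} Lemma \ref{flux} now applies with $\theta\equiv\lambda$. At $+\infty$, $HW'=y^{1/2}\re(\beta y^{-i\gamma}e^{i\tau})+O(y^{-1})$. Letting $x\to+\infty$ in \eqref{f1} gives
$$|\beta|^2-\tfrac14(\omega_+^2+2|\beta|^2)=\tfrac14\omega_-^2,$$
that is, $2\pi|\beta|^2=|c|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
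Take $W$ from Proposition \ref{ex}, and apply Proposition \ref{as} with $\lambda=1$.

\emph{Step 1. The expansion.} In Lemma \ref{four}, $y_n=2\xi/n$ and $\theta_n=-\xi^2/n$. Applied to $W$, the lemma gives $g=A\xi^{-i\gamma}+o(1)$, with $A=\sqrt{2\pi i}\,2^{-i\gamma}\beta$. Thus $|A|=|c|$ and $z\to0$.

Next, $g'=-2i\xi^{1/2}e^{i\xi^2}\widehat N$. The part $N-(W^\sharp)^3\in\A^{-7/2}$ contributes $O(\xi^{-3})$. The positive harmonics of $(W^\sharp)^3$ are $\nu_ny^{-3/2-in\gamma}$, $y>0$, with $\nu_1=\gamma\beta$, $\nu_2=3\omega_+\beta^2$ and $\nu_3=\beta^3$. By stationary phase, they contribute
$$\sum_{n=1}^3e^{i(1-1/n)\xi^2}\Big(-i\sqrt{2\pi i}\;\frac{n\nu_n}\xi\Big(\frac{2\xi}n\Big)^{-in\gamma}+\sigma_n(\xi)\Big),\qquad\sigma_n\in S^{-3}.$$
The derivative of the ansatz in \eqref{ansatz} has the same form and the same leading terms. So $z'=O(\xi^{-3})$ and $z=O(\xi^{-2})$. On bounded sets, $g'$ is bounded because $N\in L^1$.

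\emph{Step 2. Exactness.} For $n\ge2$ and $y>0$, \eqref{harm} gives $W_n=-\frac{2N_n}{(n-1)y}+O(y^{-9/2})$. So $W_3=-b^3y^{-5/2}+O(y^{-9/2})$, and $W_n=O(y^{-9/2})$ for $n\ge4$. It follows that
$$N_5=3W_1^2W_3+O(y^{-11/2})=-3b^5y^{-7/2}+O(y^{-11/2}).$$
If $c\ne0$, the last part of Lemma \ref{four} shows that $z'$ is not $o(\xi^{-3})$.

\emph{Step 3. The factor $|c|$.} Let $\eps=\sup\jap y^{1/2}|W|$, so that $\eps\le C_R$. If $\eps>0$, then $W/\eps$ satisfies Proposition \ref{as} with $\lambda=\eps^2$, and Step 1 gives $\|z\|_{Z^2}\le C_R\eps$. We claim that $\eps\le C_R|c|$.

Otherwise $c/\eps\to0$ along a sequence. By Proposition \ref{as}, a subsequence of $W/\eps$ converges in $C^\infty_{\rm loc}$ and in the norm $\sup\jap y^{1/2}|\cdot|$. The limit is a nonzero solution $u\in\A^{-5/2}$ of \eqref{eqW}, with $N=\lambda u^3$ and $\lambda\ge0$. The function $P=Hu'+\lambda u^3$ lies in $L^{3/2}$, and $P'=\frac y2u'+\frac14u\in L^3$. Since $H(yu')=yHu'$ and $H$ is skew-adjoint, $\int yu'Hu'=0$. Hence
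$$0=\int PP'=\frac14\big\||\partial_y|^{1/2}u\big\|_2^2+\frac\lambda8\int u^4,$$
a contradiction.
\end{proof}

\section{Self-similar solutions for NLS}\label{s4}

As in \cite{GV}, write $Q=e^{i\tau}f$. Then \eqref{pQ} becomes
\begin{equation}\label{eqf}
f''+\tfrac i2yf'+|f|^2f=0.
\end{equation}
The quantity $\mathcal E=|f'|^2+\frac12|f|^4$ is constant, so every solution is global and bounded.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1. Physical space.} Let $\beta=2if'/y$ and $\alpha=f-\beta$. Then
\begin{equation}\label{alpha}
y\alpha'=2i|f|^2\alpha+(1+2i|f|^2)\beta=2i|\alpha|^2\alpha+O(1/|y|).
\end{equation}
Integrating first $|\alpha|^2$ and then the phase, we recover the leading term found in \cite{GV}:
$$f=f^\sharp+h,\qquad f^\sharp=a_\pm|y|^{2i|a_\pm|^2}\quad(\pm y>0),\qquad h=O(1/|y|).$$
The error is locally uniform in the data, so $a=(a_+,a_-)$ is a continuous function of $(f(0),f'(0))$.

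Let $P=|f^\sharp|^2f^\sharp-|f|^2f-(f^\sharp)''$ and $X=(yh-2ih',e^{i\tau}h')$. The vector $X$ is bounded, and
$$X_1'=h-2iP,\qquad X_2'=e^{i\tau}P,\qquad yh=X_1+2ie^{-i\tau}X_2.$$
Now $yP$ is a polynomial in $X,\bar X$ with coefficients in $\A^0$. By Lemma \ref{calc}(1), $X\in\A^0$ and $h\in\A^{-1}$.

\emph{Step 2. The amplitudes control the solution.} Let $n=|f|^2$ and $\Phi=\im(\bar ff')+\frac14yn$, so that $\Phi'=n/4$. After the reflection $y\mapsto-y$ if necessary, $\Phi\ge0$ on $[0,\infty)$. There, set $J=\Phi/y+\mathcal E/y^2$. Since $n/4\le J+\sqrt{nJ}$, we have $n\lesssim J$ and $|n'|\lesssim yJ$.

By \eqref{eqf}, $y\im(\bar ff')=n''-2\mathcal E+3n^2$. Hence $\tilde J=J+n'/y^3$ satisfies
$$\tilde J'=-3n^2y^{-3}-3n'y^{-4}.$$
For $y$ larger than an absolute constant, $\tilde J\sim J$ and $|\tilde J'|\lesssim y^{-3}(\tilde J+\tilde J^2)$. Moreover, $\tilde J\to|a_+|^2/4$. Integration from infinity gives $J\lesssim|a_+|^2$ for $y\ge C(1+|a_+|)$. Thus $\mathcal E\le C_R|a|^2$ when $|a|\le R$. By \eqref{alpha}, the derivative of $|\alpha|$ is then at most $C_R|a|y^{-2}$ in modulus, and so
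\begin{equation}\label{fb}
\sup(|f|+|f'|)\le C_R|a|.
\end{equation}
The map $(f(0),f'(0))\mapsto a$ of $\CC^2$ into itself is therefore continuous, proper and odd. By Borsuk's theorem, it is onto.

\emph{Step 3. Frequency space.} Set $A_\pm=\sqrt{4\pi i}\,2^{2i|a_\pm|^2}a_\pm$. The map $a\mapsto A$ is a bijection of $\CC^2$. Let $g=e^{i\xi^2}\widehat Q$, $N=|Q|^2Q$ and $N^\sharp=e^{i\tau}|f^\sharp|^2f^\sharp$. The Fourier transform of \eqref{pQ} is $\xi g'=2ie^{i\xi^2}\widehat N$. By Lemma \ref{four} and its reflection, as $|\xi|\to\infty$,
$$z=O(|\xi|^{-1}),\qquad z'=\frac{2i}\xi e^{i\xi^2}(N-N^\sharp)^\wedge+O(|\xi|^{-3})=O(|\xi|^{-2}).$$
Since $X'\in\A^{-1}$, the nonzero harmonics of $X$ are $O(y^{-2})$. So the second harmonic of $N-N^\sharp$ is $-2i(f^\sharp)^2\bar X_2/y+O(y^{-2})$. If $0<|a_+|<|a_-|$, then $|X_2|^2\to\mathcal E-\frac12|a_+|^4>0$ at $+\infty$. This proves exactness, the other case being symmetric.

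At low frequencies, note that $N=-(e^{i\tau}f')'$ and $e^{i\tau}f'\in\A^0$. By Lemma \ref{four}, $\widehat N$, and hence $\xi g'$, is bounded on $0<|\xi|\le1$. Integration gives the logarithmic bound on $z$.

The constants in Steps 1 and 3 depend only on $\sup(|f|+|f'|)$, and remain valid if the nonlinearity is multiplied by a number in $[0,1]$. For $0<|a|<1$, we apply these steps to $f/|a|$ and use \eqref{fb}. This gives the factor $|A|$.
\end{proof}

\section{Estimates for modulated symbols}\label{s5}

\begin{proof}[Proof of Lemma \ref{calc}]
(1) Products are handled by the rule $\Delta(fg)=(\Delta f)\,g(\cdot+2\pi)+f\Delta g$. The second claim follows from $y\partial_y=\rho\tau\partial_\tau$ and
$$\partial_\tau^j\Delta^{k+1}f(\tau)=\int_\tau^{\tau+2\pi}\partial_\tau^j\Delta^k(\partial_\tau f).$$
For the system, differentiation in $\tau$ gives $X\in\A^0_0$. The first two claims then allow induction on $K$.

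(2) A series as in the statement lies in $\A^m$, because $\Delta$ commutes with $e^{in\tau}$. Conversely, work at one end, and extend $f$ to $\tau\in\R$ with a cutoff. Choose $\zeta$ with $\widehat\zeta\in C_c^\infty(-\frac34,\frac34)$ and $\sum_n\widehat\zeta(\cdot-n)=1$, and set
\begin{equation}\label{conv}
f_n=\zeta*(e^{-in\tau}f).
\end{equation}
Then $f=\sum f_ne^{in\tau}$, and
$$\partial_\tau^kf_n=\zeta_k*(e^{-in\tau}\Delta^kf),\qquad\widehat\zeta_k(\sigma)=\Big(\frac{i\sigma}{e^{2\pi i\sigma}-1}\Big)^k\widehat\zeta(\sigma).$$
Each $\zeta_k$ is a Schwartz function. Integrating by parts against the exponential gives the bounds on $f_n$. The claim about $o(|y|^m)$ is clear from \eqref{conv}.

For uniqueness, note that $\widehat\zeta$ equals $1$ near $0$ and vanishes near the other integers. By Taylor's formula, for a symbol $u$ we have $\zeta*(e^{il\tau}u)=\delta_{l0}u+O(\tau^{-J})$ for every $J$, uniformly in $l$ and with all derivatives. So the coefficients of any expansion differ from \eqref{conv} by $O(\tau^{-J})$, uniformly in $n$. Interpolation with their decay in $n$ shows that the difference is negligible.
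\end{proof}

\begin{proof}[Proof of Lemma \ref{four}]
After subtracting a function in $C_c^\infty$, we may assume that all $f_n$ vanish for $|y|\le1$. For bounded $\xi$ and $n\ne0$, the phase $n\tau-\xi y$ is not stationary at large $|y|$, so these terms contribute a continuous function. For $n=0$, split smoothly at $|y|\sim1/|\xi|$ and integrate the outer part by parts twice. This gives continuity for $\xi\neq0$ and the bound $O(1/|\xi|)$.

Let $\xi\to+\infty$. If $n=0$ or $y/y_n\notin[\frac12,2]$, then $|n\tau'-\xi|\gtrsim\xi+|n\tau'|$. Each integration by parts gains a factor $(\xi|y|)^{-1}$, so this region contributes $O(\xi^{-J})$ for every $J$. In the remaining region, substitute $y=y_nu$. The phase becomes $\xi y_n(u^\rho/\rho-u)$, with a nondegenerate critical point at $u=1$. Stationary phase gives the stated term, with error $O(\jap n^{-J}|y_n|^{m+1}|\xi y_n|^{-3/2})$. Since $|y_n|=|n|^{-1/(\rho-1)}y_1$ and $\xi y_1\sim y_1^\rho$, we can sum in $n$.

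For the last claims, multiply by $y_1^{-\mu}e^{-i\theta_n}$ and integrate over $[\xi,\xi+1]$. For fixed $n$, $|(\theta_l-\theta_n)'|=|y_l-y_n|\gtrsim y_1$ uniformly in $l\neq n$. So one integration by parts shows that the terms $l\ne n$ contribute $o(1)$. The normalized amplitude of the $n$-th term varies by $O(1/\xi)$ on this interval. If the whole sum is $o(y_1^\mu)$, this amplitude must tend to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hilb}]
We estimate $\cH u$ on $[T,T+1]$, for large $T$. Let $\eta\in C_c^\infty(\frac12,2)$ equal $1$ on $[\frac34,\frac32]$, and let $\tilde u=\eta(\cdot/T)u$. For $l\le j$ and $k\leq K$, the $L^2$ norms of $\partial^l\Delta^k\tilde u$ on unit intervals are $O(T^{\nu-k})$. The Hilbert transform commutes with $\partial^l\Delta^k$. Use its $L^2$ boundedness for the intervals adjacent to $[T,T+1]$, and the size of its kernel for the others. This gives $O(T^{\nu-k}\log T)$. For $u-\tilde u$, let $\partial^l\Delta^k$ act on the kernel. The result is bounded by
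$$C\int_0^\infty|u(\sigma)|(T+\sigma)^{-1-k}\,d\sigma\lesssim T^{\nu-k}.$$

Finally, \eqref{conv} localizes $e^{in\tau}u_n$ to frequencies in $(n-\frac34,n+\frac34)$. For $n\neq0$, the multiplier of the Hilbert transform equals $-i\sgn n$ there. The cutoff used in \eqref{conv} changes the harmonics only negligibly.
\end{proof}

\end{document}
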